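\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\cA}{\mathcal A_{\mathbf t}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
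\newcommand{\Mod}{\mathrm{PMod}}

\title{Quantization and Wilson Loop Spectra of\\ Lorentzian Curved Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantize the phase space of tetrahedra in $\dS^3$ and $\AdS^3$ that have at least one timelike or null face. This phase space is a relative $\SL(2,\R)$ character variety of the four-holed sphere, and the construction covers all of its components, not only the Teichm\"uller component. For $q=e^{i\hbar}$ with $0<\hbar<\pi$, we represent the skein algebra on an explicit dense subspace of $L^2(\R)\otimes\CC^4$ that is invariant under a unitary action of the mapping class group. Every simple Wilson loop is essentially self-adjoint on this subspace, and we determine its spectrum. The hyperbolic part is absolutely continuous of multiplicity two. The elliptic part is finite and follows the Clebsch--Gordan rules of the discrete series, cut off to the Maldacena--Ooguri range. Every finite tetrahedron with a timelike or null face is the classical limit of states in which the reconstruction inequalities of Liu and Pan hold with probability tending to one.
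\end{abstract}

\tableofcontents

\section{Introduction}

By Minkowski's theorem, a Euclidean tetrahedron is determined by four area vectors with vanishing sum. At fixed areas and modulo rotations, these quadruples form a compact phase space. Its quantization is the space of invariants in a product of four representations of $\SU(2)$ \cite{Barbieri,BB}, and the dihedral angles become self-adjoint operators whose spectra follow from the Clebsch--Gordan rule. For spherical and hyperbolic tetrahedra the area vectors are replaced by closing $\SU(2)$ holonomies \cite{HHR}, and the same picture holds for a quantum group \cite{HHP}.

Liu and Pan \cite{LP} established the classical half of this picture in Lorentzian signature. They reconstruct a finite tetrahedron in $\dS^3$ or $\AdS^3$ from noncentral face holonomies
\[
H_4H_3H_2H_1=1\,,\qquad H_i\in\SL(2,\R)\,,
\]
which are elliptic, hyperbolic, or parabolic for spacelike, timelike, or null faces. They also characterize the quadruples that occur by polynomial inequalities in trace coordinates. They name the construction of a quantum state space as a central problem and leave its existence open.

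Quantum Teichm\"uller theory \cite{CF,K98} does not solve this problem, because it describes only the component on which every essential simple loop is hyperbolic. A small tetrahedron has holonomies near the identity and lies elsewhere. On the other components the shear coordinates change sign, and the Hamiltonian flow of a Wilson loop can leave a coordinate chart in finite time. The corresponding difference operator then needs boundary conditions. These must be chosen consistently for infinitely many loops.

This paper gives such a choice and solves the resulting spectral problem.

\medskip
{\it 1. The observable algebra and the first main result.}

Put $t_i=\tr H_i$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, put $x_i=\tr H_jH_k$ and $\omega_i=t_it_4+t_jt_k$, and let $\omega_0=t_1^2+t_2^2+t_3^2+t_4^2+t_1t_2t_3t_4$. The real Fricke surface $\mathfrak F_{\mathbf t}\subset\R^3$ is
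\begin{equation}
x_1x_2x_3+x_1^2+x_2^2+x_3^2-\omega_1x_1-\omega_2x_2-\omega_3x_3=4-\omega_0\,.
\end{equation}
Its quantized coordinate ring is the $*$-algebra $\cA$ with Hermitian generators $x_1,x_2,x_3$ and relations
\begin{gather}
q^{-1/2}x_jx_k-q^{1/2}x_kx_j=(q-q^{-1})x_i-(q^{1/2}-q^{-1/2})\omega_i\,,\label{eq:AW}\\
\begin{split}
q^{-1/2}x_1x_2x_3&+q^{-1}x_1^2+qx_2^2+q^{-1}x_3^2\\
&-q^{-1/2}\omega_1x_1-q^{1/2}\omega_2x_2-q^{-1/2}\omega_3x_3=q+2+q^{-1}-\omega_0\,.
\end{split}\label{eq:cubic}
\end{gather}
This is the Kauffman bracket skein algebra of the four-holed sphere at fixed boundary values \cite{BP}. Every essential simple closed curve $\gamma$ defines a Hermitian element $x_\gamma$, its Wilson loop. The pure mapping class group $\Mod$ acts by $g(x_\gamma)=x_{g\gamma}$.

Throughout, $q=e^{i\hbar}$ with $0<\hbar<\pi$, and some face is not spacelike. The relations are invariant under double transpositions of the $t_i$, and under a simultaneous change of sign of $t_i,t_4,x_j,x_k$. We may therefore assume
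\begin{equation}
|t_4|\geq2\,,\qquad t_1,t_2,t_3\geq0\,.
\label{eq:standing}
\end{equation}

\begin{theorem}[Theorem~\ref{thm:rep}]
The algebra $\cA$ has a $*$-representation on an explicit dense subspace $\cS$ of $\cH=L^2(\R)\otimes\CC^4$. There is a unitary representation $U$ of $\Mod$ on $\cH$ with $U(g)\cS=\cS$ and $U(g)x_\gamma U(g)^{-1}=x_{g\gamma}$.
\end{theorem}

\medskip
{\it 2. Wilson loop spectra and the second main result.}

For $i\leq3$, define $\vartheta_i\in[0,\pi/2]$ by $t_i=2\cos\vartheta_i$ if $t_i<2$, and by $\vartheta_i=0$ otherwise. Set
\begin{equation}
\Theta_{jk}:=(0,\pi)\cap\Bigl\{\vartheta_j+\vartheta_k+\hbar\bigl(n+\tfrac12\bigr),\ \ |\vartheta_j-\vartheta_k|-\hbar\bigl(n+\tfrac12\bigr)\ \Big|\ n=0,1,2,\ldots\Bigr\}\,.
\label{eq:Theta}
\end{equation}

\begin{theorem}[Theorem~\ref{thm:spec}]
Let $\gamma$ be any simple closed curve separating the holes $j,k$ from the holes $i,4$. Then $x_\gamma$ is essentially self-adjoint on $\cS$. Its spectrum consists of an absolutely continuous part of multiplicity two on $(-\infty,-2]\cup[2,\infty)$ and the simple eigenvalues $2\cos\theta$, $\theta\in\Theta_{jk}$.
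\end{theorem}

The table lists the eigenvalues by causal type.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}ll@{}}
\hline
\textbf{Faces $j$ and $k$}&\textbf{Allowed angles in $(0,\pi)$}\\
\hline
Both timelike or null&$\hbar(\Z+\frac12)$\\
Only face $j$ spacelike&$\vartheta_j+\hbar(\Z+\frac12)$\\
Both spacelike&$\vartheta_j+\vartheta_k+\hbar(n+\frac12)$ and $|\vartheta_j-\vartheta_k|-\hbar(n+\frac12)$, $n\geq0$\\
\hline
\end{tabular}
\end{center}
Write $\hbar=2\pi/(\mathsf k-2)$, and attach to an angle $\theta$ the spin $\mathsf j=\frac12+\theta/\hbar$. The last row then reads $\mathsf j=\mathsf j'+\mathsf j''+n$ and $\mathsf j=|\mathsf j'-\mathsf j''|-n$. These are the Clebsch--Gordan rules for two discrete series of equal and of opposite type. The condition $0<\theta<\pi$ becomes $\frac12<\mathsf j<\frac{\mathsf k-1}2$, the range found by Maldacena and Ooguri in the $\SL(2,\R)$ Wess--Zumino--Witten model at level $\mathsf k$ \cite{MO}. Neither rule is an input of the construction.

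\medskip
{\it 3. Semiclassical tetrahedra.}

The off-diagonal entries of the trace Gram matrix of \cite{LP} are $2x_i-t_jt_k$ and $2x_i-t_it_4$. The second theorem therefore gives the exact spectra of all six dihedral observables. Theorem~\ref{thm:semi} shows that every smooth point of $\mathfrak F_{\mathbf t}$, on every component, is the classical limit of states in $\cS$. In the states that approximate a finite tetrahedron, the reconstruction inequalities hold with probability tending to one.

\medskip
{\it 4. Earlier work and scope.}

We use the shear coordinates of Chekhov and Mazzocco \cite{CM}, and allow them both signs as in Kashaev's classical work \cite{K05}. The matrix function that joins different signs is, up to conventions, Woronowicz's quantum exponential function \cite{Wor}. The idea of a Schwartz space for a quantized moduli space is due to Fock and Goncharov \cite{FG}. Our space is defined differently, and we prove its invariance directly.

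The only spectral result taken from the literature is the diagonalization of the length operator of quantum Teichm\"uller theory \cite{K01,FT}, which has no eigenvalues. Two-component difference operators with reflection were studied by Haworth and Ruijsenaars at special couplings \cite{HR}, and Neretin gave a self-adjoint extension that couples two copies of a difference operator \cite{Ner}. Gaiotto and Teschner have outlined a different approach to real forms \cite{GT}. To our knowledge, these works do not give a self-adjoint realization of the Wilson loop algebra on all components, or its spectrum.

Tetrahedra with four spacelike faces are not covered, because the shear coordinates used here are not real in that case.

\medskip
Section~\ref{sec:conv} fixes coordinates and test vectors. Sections~\ref{sec:walls} and~\ref{sec:mcg} construct the state space and the mapping class group action. Section~\ref{sec:model} diagonalizes a model operator, and Section~\ref{sec:main} deduces the spectral theorem. Section~\ref{sec:semi} treats the classical limit, and Section~\ref{sec:disc} lists open questions.

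\section{Signed Shear Coordinates and Test Vectors}
\label{sec:conv}

Write $t_4=\lambda+\lambda^{-1}$ with $\lambda$ real, and put $c:=\pi+\hbar/2$. Index an orthonormal basis of $\CC^4$ by the sign triples $(\eps_1,\eps_2,\eps_3)$ with product $\operatorname{sgn}\lambda$. We call these the \emph{sectors}, and also write $\eps_i$ for the corresponding diagonal matrices. On $\cH=L^2(\R,du)\otimes\CC^4$, with $p=-i\hbar\,\partial_u$, set
\begin{equation}
s_1=u\,,\qquad s_2=p-u\,,\qquad s_3=\log|\lambda|-p\,,\qquad Z_i=\eps_ie^{s_i}\,.
\end{equation}
Then $[s_i,s_{i+1}]=i\hbar$. By the Stone--von Neumann theorem, this setting is symmetric under cyclic permutations of the labels.

A \emph{signed pair} is a pair $(X,Y)=(\eps e^u,\eps'e^p)$, where $u,p$ are canonically conjugate and $\eps,\eps'$ are diagonal sign matrices. Examples are $(Z_i,Z_{i+1})$ and $(Z_{i+1},Z_i^{-1})$. Brackets without a comma denote Weyl ordering, so that $[X^mY^n]=\eps^m\eps'^ne^{mu+np}$. Define
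\begin{equation}
L_1=[Z_2Z_3]+[Z_2^{-1}Z_3^{-1}]+[Z_2Z_3^{-1}]+t_3Z_2+t_2Z_3^{-1}\,,
\end{equation}
and define $L_2,L_3$ cyclically. Expanding the products shows that $x_i\mapsto-L_i$ respects \eqref{eq:AW} and \eqref{eq:cubic}; compare \cite[Section 3]{CM}. In this way we regard elements of $\cA$ as Laurent polynomials. For $(X,Y)=(Z_1,[Z_1Z_2])$ and $P_t(X):=1+tX+X^2$, we have
\begin{equation}
\begin{aligned}
L_3&=Y+t_2X+[P_{t_1}(X)Y^{-1}]\,,\\
L_2&=\lambda^{-1}[X^{-1}Y]+t_3X^{-1}+\lambda[X^{-1}P_{t_1}(X)Y^{-1}]\,.
\end{aligned}
\label{eq:L23}
\end{equation}
Since $q^2\neq1$, any two of the $x_i$ generate $\cA$.

Let $\cW_N$ be the intersection of the domains of $e^{mu+np}$ over real $m,n$ with $|m|+|n|\leq N$, and let $\cW=\bigcap_N\cW_N$. The same symbols are used for scalar functions. \emph{An inclusion with $\cW_M$ on the left and $\cW_N$ on the right always means that, for every $N$, it holds for all sufficiently large $M$.} For a Laurent polynomial $a$ and $\psi,\chi\in\cH$, we write $a\psi=\chi$ if this holds \emph{weakly}, that is, if $\langle a^*w,\psi\rangle=\langle w,\chi\rangle$ for all $w\in\cW$. Inner products are antilinear in the first argument.

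We use three elementary facts.
\begin{itemize}
\item[(W1)] Average $e^{i(au+bp)}\psi$ against a centered Gaussian in $(a,b)$ of variance $\delta$. The result $\psi_\delta$ lies in $\cW$. As $\delta\to0$, it tends to $\psi$ in the graph norm of every $e^{mu+np}$ whose domain contains $\psi$. In particular, $\cW$ is a core for each of these operators.
\item[(W2)] Up to a change of $N$, the space $\cW_N$ consists of the functions that are holomorphic and $O(e^{-N|u|})$ in $|\im u|<N$. The same description holds when any other nonzero real combination $v$ of $u$ and $p$ is diagonalized. The operators $e^{i\tau v^2}$, $\tau\in\R$, map $\cW_M$ into $\cW_N$.
\item[(W3)] Let $\xi,\chi\in e^{C|u|}L^2$ satisfy $\xi(u-ih)=\chi(u)$ weakly, with $h$ real. Then $\xi$ extends holomorphically to the strip between $\R$ and $\R-ih$, with boundary value $\chi$ and at most exponential growth. This follows by applying the last assertion of (W1) to $e^{-(u-a)^2}\xi$ for $a\in\R$.
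\end{itemize}
A meromorphic matrix function is called \emph{tame} if it has finitely many poles and at most exponential growth in each horizontal strip. By (W2), an entire tame function multiplies $\cW_M$ into $\cW_N$.

\section{Wall Functions and the State Space}
\label{sec:walls}

\subsection{A single wall}

Faddeev's quantum dilogarithm is defined for $|\im u|<c$ by
\begin{equation}
\varphi(u)=\exp\int_{\R+i0}\frac{e^{-iu\tau}}{4\sinh(\pi\tau)\sinh(\hbar\tau/2)}\frac{d\tau}{\tau}\,.
\label{eq:phi}
\end{equation}
It extends meromorphically, with poles at $i(c+m\hbar+2\pi n)$ for integers $m,n\geq0$ and zeros at the opposite points. Both $\varphi$ and $1/\varphi$ are tame, and \cite{FKV,FT}
\begin{equation}
\begin{gathered}
\varphi(u-\tfrac{i\hbar}2)=(1+e^u)\varphi(u+\tfrac{i\hbar}2)\,,\qquad
\varphi(u-i\pi)=(1+e^{2\pi u/\hbar})\varphi(u+i\pi)\,,\\
\overline{\varphi(u)}\,\varphi(\bar u)=1\,,\qquad
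\varphi(u)\varphi(-u)=c_0e^{iu^2/2\hbar}\,,\quad|c_0|=1\,.
\end{gathered}
\label{eq:phiprop}
\end{equation}
Moving the contour in \eqref{eq:phi} upward gives an asymptotic expansion
\begin{equation}
\log\varphi(u)\sim\sum_{n\geq1}a_ne^{nu}+\sum_{n\geq1}\tilde a_ne^{2\pi nu/\hbar}+\sum_{\nu\geq1,\ q^\nu=1}\hat a_\nu\,ue^{\nu u}
\qquad(\re u\to-\infty)\,.
\label{eq:expansion}
\end{equation}
By the first functional equation, it is uniform in every horizontal strip.

\begin{definition}[Wall functions]
Let $(X,Y)=(\eps e^u,\eps'e^p)$ be a signed pair. A \emph{reflection} is a constant Hermitian involution $\rho$ that commutes with $\eps$ and anticommutes with $\eps'$. Put
\begin{equation}
E_\rho(u)=\begin{cases}\varphi(u)&\text{on }\eps=+1\,,\\ \varphi(u+i\pi)\bigl(1+i\rho\,e^{\pi u/\hbar}\bigr)&\text{on }\eps=-1\,,\end{cases}
\qquad f_\alpha(u)=\varphi(u+i\alpha)\varphi(u-i\alpha)\,.
\end{equation}
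For $t=2\cosh l$ with $l\geq0$, set
\begin{equation}
F_{t,\rho}(u)=E_\rho(u+l)\,E_{-\rho}(u-l)\,.
\label{eq:Ft}
\end{equation}
For $t=2\cos\vartheta$ with $0<\vartheta\leq\pi/2$, set $F_{t,\rho}=f_\vartheta$ on $\eps=+1$ and $F_{t,\rho}=f_{\pi-\vartheta}$ on $\eps=-1$. The \emph{wall functions} of $X$ are $E_\rho(u+l)$ for real $l$, with polynomial $P=1+e^lX$, and $F_{t,\rho}(u)$, with polynomial $P=P_t$.
\end{definition}

\begin{lemma}
\label{lem:one}
Let $F$ be a wall function with polynomial $P$.
\begin{enumerate}
\item[(i)] $F$ is unitary on $\R$, and $F^{\pm1}$ are tame. The function $F$ is holomorphic for $\im u<\hbar/2$, and $F^{-1}$ is holomorphic for $\im u>-\hbar/2$.
\item[(ii)] For $w\in\cW_M$ with $M$ large,
\[
X^{\pm1}Fw=FX^{\pm1}w\,,\qquad YFw=F[P(X)Y]w\,,\qquad[P(X)Y^{-1}]Fw=FY^{-1}w\,.
\]
\item[(iii)] On $\R$ we have $\overline{F_{t,\rho}}=F_{t,\bar\rho}^{-1}$. Moreover,
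\begin{equation}
E_\rho(u)E_\rho(-u)=c_0e^{iu^2/2\hbar}d_\rho\,,\qquad F_{t,\rho}(u)F_{t,-\rho}(-u)=c_t'\,e^{iu^2/\hbar}D_t\,.
\label{eq:inv}
\end{equation}
Here $|c_t'|=1$, and $d_\rho=D_t=1$ on $\eps=+1$. On $\eps=-1$ we have $d_\rho=i\rho\,e^{-i\pi^2/2\hbar}$ and $D_t=e^{-i\pi(\pi-2\vartheta)/\hbar}$, where $\vartheta=0$ if $t\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\eps=-1$, \eqref{eq:phiprop} gives
\begin{equation}
E_\rho(u)^{-1}=\bigl(1-i\rho\,e^{\pi u/\hbar}\bigr)/\varphi(u-i\pi)\,,
\label{eq:Einv}
\end{equation}
which is the adjoint of $E_\rho(u)$ for real $u$. Part (i) and the conjugation formula follow. The factor $e^{\pi u/\hbar}$ changes sign under a shift by $i\hbar$, and $\rho$ anticommutes with $\eps'$. Hence, in all cases,
\[
\eps'F(u-i\hbar)\eps'=P(\eps e^{u-i\hbar/2})F(u)\,.
\]
The second identity of (ii) follows by moving the contour of the inner product down by $\hbar$. The third follows by moving it up, which is allowed because the displayed function is holomorphic for $0\leq\im u\leq\hbar$. Finally, \eqref{eq:inv} follows from \eqref{eq:phiprop} and the identity $(1+i\rho z)(1+i\rho z^{-1})=i\rho(z+z^{-1})$.
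\end{proof}

\subsection{Two walls}

The next lemma says that applying two wall functions in succession creates no singularity that one of them does not create alone.

\begin{lemma}
\label{lem:two}
\begin{enumerate}
\item[(i)] Let $(X,Y)$ be a signed pair and $F(u)$ a wall function of $X$. Let $G(p)$ be a wall function of $Y$, or the inverse of one, formed with a reflection that commutes with $\eps'$ and anticommutes with $\eps$. Then
\[
GF\,\cW_M\subset\cW_N+F\,\cW_N+G\,\cW_N\,.
\]
The same holds for the scalar functions $F=f_\beta(u)$ and $G=\varphi(p-i\alpha)^{-1}$, where $\alpha,\beta\in(0,\pi)$.
\item[(ii)] Let $A(u)$ and $B(u)^{-1}$ be tame, with poles only in the open upper and open lower half-plane, respectively. Then $A\,\cW_M\subset\cW_N+AB\,\cW_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal E$ be the unital algebra of matrix functions of $p$ generated by
\[
Y\,,\qquad Re^{\pi p/\hbar}\quad(R\text{ constant},\ R\eps=-\eps R)\,,\qquad pY^\nu\quad(\nu\geq1,\ q^\nu=1)\,.
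\]
We claim that each generator maps $F\cW_M$ into $F\cW_N$. For $Y$ this is Lemma~\ref{lem:one}(ii).

For the second type, it suffices that $F(u)^{-1}RF(u-i\pi)$ is entire. If $F$ is built from factors $E_{\pm\rho}$, all dilogarithms cancel by \eqref{eq:Einv}, because $R$ exchanges the two values of $\eps$. In the elliptic case,
\[
f_{\pi-\alpha}(u-i\pi)/f_\alpha(u)=1+e^{2\pi(u+i\alpha-i\pi)/\hbar}\,.
\]

For the third type, $Y^\nu Fw=FhY^\nu w$ with $h(u)=\prod_{r=0}^{\nu-1}P(\eps e^{u-i(r+1/2)\hbar})$. Thus
\[
pY^\nu Fw=F\,(p-i\hbar F^{-1}F')\,hY^\nu w\,.
\]
The factors of $F$ commute, so $F^{-1}F'$ has only simple poles. They lie at points where $P(\eps e^uq^{r+1/2})=0$ for some $r\in\Z$. Since $q^\nu=1$, the function $h$ vanishes at all such points. This proves the claim.

Next, $G$ has an asymptotic expansion by elements of $\mathcal E$ as $\re p\to-\infty$. Indeed, substitute \eqref{eq:expansion} into the logarithm of the scalar part of $G$. The first sum gives multiples of $Y^n$, and the terms with a factor $p$ give multiples of $pY^\nu$. In the elliptic case this uses $\cos n(\pi-\vartheta)=(-1)^n\cos n\vartheta$. Every other term is a positive power of $e^{2\pi p/\hbar}$ times a function of $\eps'$, and hence a product of generators of the second type. The matrix factors of $G$ also belong to $\mathcal E$.

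Now let $\psi=Fw$ with $w\in\cW_M$, and diagonalize $p$. Since $F$ is holomorphic in the lower half-plane, $\psi$ lies in $\dom e^{mu+np}$ for all $n\geq0$ and $m$ in a range that grows with $M$. Therefore $\psi(p)$ is holomorphic and bounded in a wide strip, and it decays there at a large exponential rate as $\re p\to+\infty$.

Fix $N'$ large in terms of $N$. Choose $Q\in\mathcal E$ with $G-Q=O(e^{N'\re p})$ as $\re p\to-\infty$ in $|\im p|\leq N'$. Choose $g(p)$, a polynomial times $e^{-p^2}$, such that $(1-g)G$ has no pole in that strip. Then
\[
G\psi=G\,(g\psi)+Q\psi-Qg\psi+(G-Q)(1-g)\psi\,.
\]
For large $M$, the first term lies in $G\cW_N$ and the second in $F\cW_N$. The last two lie in $\cW_N$ by (W2).

In the scalar case the same proof applies with the generators $e^p$, $e^{2\pi p/\hbar}$ and $pe^{\nu p}$, because $f_\beta(u-2\pi i)/f_\beta(u)$ is entire.

(ii) Choose $g$ of the same form such that $(1-g)A$ and $gB^{-1}$ have no pole in a wide strip. Then write $Aw=(1-g)Aw+AB\,(gB^{-1}w)$.
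\end{proof}

\subsection{The state space}

\begin{definition}[State space]
For $i=1,2,3$, let $\rho_i$ be a Hermitian involution that commutes with $\eps_i$ and anticommutes with the other two signs. Let $F_i=F_{t_i,\rho_i}(s_i)$ be the corresponding wall function of $Z_i$, and set
\begin{equation}
\cS(\lambda;\rho_1,\rho_2,\rho_3):=\bigcap_N\bigl(\cW_N+F_1\cW_N+F_2\cW_N+F_3\cW_N\bigr)\,.
\end{equation}
The \emph{state space} $\cS$ is obtained when $\rho_i$ is the permutation matrix that reverses $\eps_j$ and $\eps_k$.
\end{definition}

\begin{prop}
\label{prop:star}
For any choice of the $\rho_i$, the weak action is a $*$-representation of $\cA$ on $\cS(\lambda;\rho_1,\rho_2,\rho_3)$.
\end{prop}

\begin{proof}
By \eqref{eq:L23}, every $a\in\cA$ is a polynomial in $X^{\pm1}$, $Y$ and $[P_{t_1}(X)Y^{-1}]$. Lemma~\ref{lem:one}(ii) and cyclic symmetry give $aF_iw=F_ia^{(i)}w$, where $a^{(i)}$ is a Laurent polynomial with $(a^*)^{(i)}=(a^{(i)})^*$. Hence $\cA$ acts on the space.

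It remains to show that $\langle a\psi,\chi\rangle=\langle\psi,a^*\chi\rangle$ when $\psi$ and $\chi$ each lie in one of the four summands, with $N$ large. If one of them lies in $\cW_N$, this follows from (W1). If both lie in $F_i\cW_N$, it follows from the unitarity of $F_i$.

Let $\psi=F_iw$ and $\chi=F_jw'$ with $i\neq j$. Call a monomial $e^v$ positive if $[s_i,v]\in i\hbar\,\R_{\geq0}$. Since $[s_i,s_j]=\pm i\hbar$, there is $r\in\Z$ such that all monomials of $b=Z_j^ra$ are positive. The vector $\psi$ lies in their domains, because $F_i$ is holomorphic in the lower half-plane. Also $\chi'=Z_j^{-r}\chi=F_jZ_j^{-r}w'$ lies in $\cH$. With $\psi_\delta$ as in (W1),
\[
\langle\psi,a^*\chi\rangle=\lim\langle a\psi_\delta,\chi\rangle=\lim\langle b\psi_\delta,\chi'\rangle=\langle b\psi,\chi'\rangle\,.
\]
We have $b\psi=Z_j^r(a\psi)$ weakly, so $a\psi\in\dom Z_j^r$ by (W1). The last expression therefore equals $\langle a\psi,\chi\rangle$.
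\end{proof}

\section{Mapping Class Group Action}
\label{sec:mcg}

Let $\gamma_i$ be the curve with Wilson loop $x_i$. The mapping classes that fix every hole, with reversal of orientation allowed, form the free product of three reflections $\iota_1,\iota_2,\iota_3$, where $\iota_i$ fixes $\gamma_j$ and $\gamma_k$. The subgroup $\Mod$ is freely generated by $\iota_1\iota_2$ and $\iota_2\iota_3$, and every essential simple closed curve lies in the orbit of one $\gamma_i$; see, for example, \cite{CL}. On the skein algebra, $\iota_i$ acts as the antilinear automorphism that fixes $x_j$ and $x_k$.

\begin{theorem}[Quantization of the real Fricke surface]
\label{thm:rep}
Assume \eqref{eq:standing} and $0<\hbar<\pi$. Then $x_i\mapsto-L_i$ is a $*$-representation of $\cA$ on $\cS$. There is a unitary representation $U$ of $\Mod$ on $\cH$ such that $U(g)\cS=\cS$ and $U(g)aU(g)^{-1}=g(a)$ for all $a\in\cA$.
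\end{theorem}

We first implement a single reflection. Primes refer to the construction with $\lambda$ replaced by $\lambda^{-1}$, which represents the same algebra. Let $D_i$ be the matrix $D_{t_i}$ of \eqref{eq:inv}, formed with $\eps_i$.

\begin{lemma}
\label{lem:J}
The antiunitary operator $J_1\psi=\overline{F_1^{-1}\psi}$ maps $\cS(\lambda;\rho_1,\rho_2,\rho_3)$ onto
\begin{equation}
\cS\bigl(\lambda^{-1};\ \bar\rho_1,\ -D_1\bar\rho_2D_1^{-1},\ -\bar\rho_3\bigr)\,,
\label{eq:primed}
\end{equation}
and $J_1aJ_1^{-1}=\iota_1(a)'$ for all $a\in\cA$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:two}(i) for the pair $(Z_3,Z_1)$ gives
\[
F_1^{-1}F_3\cW_M\subset\cW_N+F_3\cW_N+F_1^{-1}\cW_N\,.
\]
By \eqref{eq:inv}, $F_1^{-1}=\Gamma^{-1}F_{t_1,-\rho_1}(-u)$ with $\Gamma=c'_{t_1}e^{iu^2/\hbar}D_1$. The same lemma for the pair $(Z_2,Z_1^{-1})$ therefore gives
\[
F_1^{-1}F_2\cW_M\subset\cW_N+(\Gamma^{-1}F_2\Gamma)\cW_N+F_1^{-1}\cW_N\,,\qquad\Gamma^{-1}F_2\Gamma=F_{t_2,\,D_1^{-1}\rho_2D_1}(p+u)\,.
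\]
Complex conjugation turns $F_1^{-1}$ into $F_{t_1,\bar\rho_1}(u)$. It sends $p$ to $-p$, and hence $p+u$ to $-s_2'$ and $s_3$ to $-s_3'$. It thus turns the other two functions into expressions of the form $F_{t_i,\bar\rho}(-s_i')^{-1}$. By \eqref{eq:inv}, such an expression equals $F_{t_i,-\bar\rho}(s_i')$ times a Gaussian and a constant matrix. So $J_1$ maps into \eqref{eq:primed}. The substitution \eqref{eq:primed} is an involution, and the same construction for the primed data gives $J_1^{-1}$. Hence the map is onto.

For $w\in\cW$ and $k=2,3$, Lemma~\ref{lem:one}(ii) and \eqref{eq:L23} give $L_kJ_1^{-1}w=J_1^{-1}L_k'w$. Pair this identity with a vector $\psi$ of the unprimed space and use Proposition~\ref{prop:star}. The result is $J_1L_k\psi=L_k'J_1\psi$. Since $x_2$ and $x_3$ generate $\cA$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
The first assertion is Proposition~\ref{prop:star}. Cyclic permutation of Lemma~\ref{lem:J} gives antiunitary operators $J_1,J_2,J_3$ onto three primed spaces. We show that these spaces differ by constant diagonal unitary matrices.

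Form a graph on the four sectors by joining the two sectors with $\eps_i=-1$ whenever $t_i\geq2$. The function $F_i$ depends on $\rho_i$ only through the phase of its entry on this edge. Up to conjugation by diagonal unitaries, the only invariants of these phases are their oriented products around cycles.

The graph is a forest unless $\lambda>0$ and $t_1,t_2,t_3\geq2$. In that case it is a triangle together with an isolated vertex, and each $D_i$ equals $e^{-i\pi^2/\hbar}$ on $\eps_i=-1$. The three triples of reflections are then obtained from one another by rotating the triangle, so their products agree.

Diagonal matrices commute with the $Z_i'$. We may therefore assume that the three operators $J_i$ have the same target. Then $J_i^{-1}J_j$ is unitary, preserves $\cS$, and implements $\iota_i\iota_j$. Since $\Mod$ is free, the choices $U(\iota_1\iota_2)=J_1^{-1}J_2$ and $U(\iota_2\iota_3)=J_2^{-1}J_3$ define the representation.
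\end{proof}

\begin{remark}
If all $t_i\geq2$, the sector $(+,+,+)$ is invariant and is the Hilbert space of quantum Teichm\"uller theory. Classically it has $x_i<-2$. A small tetrahedron has all $t_i$ and $x_i$ close to $2$, so it belongs to the other three sectors, which the wall functions join together.
\end{remark}

\section{A Model Operator with Bound States}
\label{sec:model}

In this section we diagonalize $y:=-p$ by the transform $\psi(y)=(2\pi\hbar)^{-1/2}\int e^{iyu/\hbar}\psi(u)\,du$. Then $u=-i\hbar\,\partial_y$ and $(e^u\psi)(y)=\psi(y-i\hbar)$. Put
\begin{equation}
L_0=2\cosh y+e^u\,,\qquad\Psi_s(y)=e^{-i(y+ic)^2/2\hbar}\,\varphi(y+ic+s)\,\varphi(y+ic-s)\,.
\end{equation}
The poles of $\Psi_s$ are $\pm s+i(m\hbar+2\pi n)$ and its zeros are $\pm s-i(2c+m\hbar+2\pi n)$, for $m,n\geq0$. From \eqref{eq:phiprop} we obtain
\begin{gather}
L_0\Psi_s=2\cosh s\,\Psi_s\,,\qquad\Bigl(2\cosh\frac{2\pi y}\hbar+e^{2\pi u/\hbar}\Bigr)\Psi_s=2\cosh\frac{2\pi s}\hbar\,\Psi_s\,,\label{eq:dual}\\
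\Psi_s(y)=c_\pm(s)\,e^{\pm i(y+ic)^2/2\hbar}\bigl(1+O(e^{-|\re y|})\bigr)\qquad(\re y\to\pm\infty)\,,\label{eq:Psias}
\end{gather}
with $c_\pm(s)\neq0$. We use the following theorem of Kashaev \cite{K01}; see Faddeev and Takhtajan \cite{FT} for a Hilbert space proof.

\begin{theorem}[\cite{K01,FT}]
\label{thm:K}
For a constant multiple $d\mu$ of $\sinh s\,\sinh(2\pi s/\hbar)\,ds$, the map
\[
f\mapsto\psi_f(y)=\int_0^\infty f(s)\Psi_s(y-i0)\,d\mu(s)
\]
extends to a unitary operator from $L^2(\R_+,d\mu)$ onto $L^2(\R)$.
\end{theorem}

For $f\in C_c^\infty(0,\infty)$ we call $\psi_f$ a \emph{wave packet}. It is holomorphic in the lower half-plane and smooth up to $\R$, and it has asymptotics of the form \eqref{eq:Psias}. Thus $\psi_f\in\dom e^{my+nu}$ whenever $n\geq0$ and $|m|+n<c/\hbar$, where $c/\hbar>3/2$. By (W1), $L_0$ is essentially self-adjoint on $\cW$, with simple absolutely continuous spectrum $[2,\infty)$. We also write $L_0$ for its closure. The expression $\langle w,L_0^3w\rangle$ is a combination of the $\|e^{v/2}w\|^2$ over the monomials $e^v$ of $L_0^3$, so the same argument shows that $\cW$ is a core for $L_0^{3/2}$.

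\begin{prop}
\label{prop:model}
Let the signs $(\eps,\eps')$ label the four sectors, and let $\tilde L$ be a symmetric extension of the operator
\[
L=\eps'\,(2\cosh y+\eps e^u)
\]
defined on $\cW$. Suppose that its domain contains vectors $\chi_\pm$ that are $O(e^{-5|y|/4})$ as $y\to\mp\infty$ and satisfy
\begin{equation}
\chi_\pm(y)=e^{\pm iy^2/2\hbar-|y|/2}\,\zeta_\pm+O(e^{-5|y|/4})\qquad(y\to\pm\infty)\,.
\label{eq:tails}
\end{equation}
Here $\zeta_\pm=(r_\pm,1)$ lies in the block $\eps=-1$, with components ordered as $\eps'=+1,-1$, and
\[
|r_\pm|=1\,,\qquad r_+/r_-=-e^{i\pi(2\kappa-\pi)/\hbar}\,,\qquad\kappa\in\R\,.
\]
Then $\tilde L$ is essentially self-adjoint. Its closure is unitarily equivalent to the direct sum of two copies of $L_0$, two copies of $-L_0$, and the simple eigenvalues $2\cos\theta$ with $\theta\in(0,\pi)\cap\bigl(\kappa+\hbar(\Z+\frac12)\bigr)$.
\end{prop}

\begin{proof}
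The block $\eps=+1$ gives $L_0\oplus(-L_0)$. A symmetric operator that contains a self-adjoint one equals it. It therefore suffices to exhibit the rest of the asserted operator on the block $\eps=-1$, inside the closure $\bar L$ of $\tilde L$.

\emph{Step 1: a criterion for the domain.} Suppose that $\psi\in\cH$, that $L\psi\in\cH$ weakly, and that at each end $\psi$ satisfies \eqref{eq:tails} with a multiple of $\zeta_\pm$. Subtracting multiples of $\chi_\pm$ leaves a vector in $\dom e^{y}\cap\dom e^{-y}$. Since $\tilde L$ acts weakly as $L$, this vector also lies in $\dom e^u$. Hence $\psi\in\dom\bar L$ by (W1).

\emph{Step 2: continuous spectrum.} After multiplying one component by a phase, we may assume that $r_+=\bar r_-=-i\,e^{i\pi(2\kappa-\pi)/2\hbar}$. Put $A_\kappa(y)=2\cosh\bigl(\pi(y+i\kappa)/\hbar\bigr)$, and define maps from scalar functions to the block $\eps=-1$ by
\begin{equation}
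I_+\psi=\bigl(A_\kappa(y)\psi(y),\ \psi(y-i\pi)\bigr)\,,\qquad I_-\psi=\bigl(\psi(y-i\pi),\ -A_{\pi-\kappa}(y)\psi(y)\bigr)\,.
\end{equation}
Since $A_\kappa(y-i\hbar)=-A_\kappa(y)$, we have $LI_\pm=\pm I_\pm L_0$. Substituting \eqref{eq:Psias} and using $c^2-\hbar^2/4=\pi^2+\pi\hbar$, we find that $I_+\Psi_s$ and $I_-\Psi_s$ have the asymptotics required in Step 1. Thus $I_\pm\psi_f\in\dom\bar L$ for every wave packet.

On $\cW$ we have
\[
I_\pm^*I_\pm=2\cosh\frac{2\pi y}\hbar+e^{2\pi u/\hbar}+2\cos\frac{2\pi\kappa_\pm}\hbar\,,\qquad\kappa_+=\kappa\,,\quad\kappa_-=\pi-\kappa\,.
\]
Wave packets lie in the domain of the closure $\bar I_\pm$ by (W1). Equation \eqref{eq:dual} gives $\bar I_\pm^*\bar I_\pm\psi_f=\psi_{k_\pm f}$, where
\[
k_\pm(s)=2\cosh(2\pi s/\hbar)+2\cos(2\pi\kappa_\pm/\hbar)>0\qquad(s>0)\,.
\]
Wave packets form a core for multiplication by $k_\pm$, so $\bar I_\pm^*\bar I_\pm$ is this multiplication operator. The polar part of $\bar I_\pm$ is therefore the isometry $\psi_f\mapsto I_\pm\psi_{f/\sqrt{k_\pm}}$, with range $\cH_\pm:=\overline{I_\pm\cW}$. On $\cH_\pm$, the operator $\bar L$ contains a self-adjoint copy of $\pm L_0$. The two spaces are orthogonal because the spectra are disjoint.

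\emph{Step 3: eigenvalues.} Let $\theta_0<\cdots<\theta_{n-1}$ be the angles in the statement. Since $\hbar<\pi$, we have $n\geq1$ and $\theta_0\leq\hbar$. The poles of $\Psi_{i\theta_j}$ in the closed lower half-plane are simple and have the form $-i\theta_j+im\hbar$. All of them are zeros of $A_\kappa$. Hence $\xi^j:=I_+\Psi_{i\theta_j}$ is holomorphic in that half-plane, and $L\xi^j=2\cos\theta_j\,\xi^j$ weakly. By Step 1, the $\xi^j$ are eigenvectors of $\bar L$. They lie in the orthogonal complement $\cB$ of $\cH_+\oplus\cH_-$ in the block.

\emph{Step 4: completeness.} It remains to prove that $\dim\cB\leq n$. A vector $\xi=(\xi_1,\xi_2)\in\cB$ satisfies, weakly,
\[
\xi_2(y-i\pi)=-A_{-\kappa}(y)\,\xi_1(y)\,,\qquad\xi_1(y-i\pi)=A_{\kappa-\pi}(y)\,\xi_2(y)\,.
\]
By (W3), it extends holomorphically to the lower half-plane, with exponential growth in strips. The ratios $h_a=\xi_a/\xi^0_a$ satisfy $h_2(y-i\pi)=h_1(y)$ and $h_1(y-i\pi)=h_2(y)$. Hence $h_2$ is a rational function of $e^y$. It is finite at $e^y=0$ and $e^y=\infty$, since $\xi_2\in L^2$ and $|\xi^0_2|$ is comparable to $e^{-|y|/2}$.

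In the strip $-\pi<\im y\leq0$, the function $\xi^0_2$ has no zero, and $\xi^0_1$ has only the simple zeros $-i\theta_1,\ldots,-i\theta_{n-1}$. The components of $\xi$ have no pole on $\R$, being square integrable. So $h_2$ has at most simple poles, at $n-1$ prescribed points of the Riemann sphere. Such functions form a space of dimension $n$.
\end{proof}

\section{Main Spectral Theorem}
\label{sec:main}

\begin{theorem}[Spectrum of simple Wilson loops]
\label{thm:spec}
Assume \eqref{eq:standing} and $0<\hbar<\pi$. Let $\gamma$ be a simple closed curve separating the holes $j,k$ from the holes $i,4$. Then $x_\gamma$ is essentially self-adjoint on $\cS$, and its closure is unitarily equivalent to multiplication by $x$ on
\[
\Bigl(L^2\bigl(\{|x|\geq2\},dx\bigr)\otimes\CC^2\Bigr)\ \oplus\ \ell^2\bigl(\{2\cos\theta\mid\theta\in\Theta_{jk}\}\bigr)\,.
\]
\end{theorem}

We study $L_3$, for arbitrary reflections $\rho_1,\rho_2$, on the subspace
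\[
\cS_{12}:=\bigcap_N\bigl(\cW_N+F_1\cW_N+F_2\cW_N\bigr)\,.
\]
There are two cases, according to whether one of $P_{t_1},P_{t_2}$ has real roots.

\subsection{A timelike or null face}

\begin{prop}
\label{prop:hyp}
If $t_1\geq2$, then $L_3$ on $\cS_{12}$ is unitarily equivalent to an operator $\tilde L$ as in Proposition~\ref{prop:model}, with $\kappa=\pi-\vartheta_2$.
\end{prop}

\begin{proof}
Use the pair of \eqref{eq:L23}, so that $\eps=\eps_1$ and $\eps'=\eps_1\eps_2$. Write $t_1=2\cosh l$ and $\rho=\rho_1$. Since $d_\rho^{-1}\eps_2d_\rho=\eps'$, the matrix $\rho'=-d_\rho^{-1}\rho_2d_\rho$ is a reflection for the signed pair $(\eps'e^{y-l},\eps e^u)$. Define the unitary operators
\[
E=E_\rho(u+l)\,,\qquad G=e^{-i(y-l)^2/2\hbar}F_{t_2,\rho'}(y-l)\,,\qquad K=EG^{-1}\,,
\]
and let $\tilde L=K^{-1}L_3K$ on $K^{-1}\cS_{12}$.

We first show that $K\cW\subset\cS_{12}$. By \eqref{eq:inv}, $E=E_\rho(-u-l)^{-1}\Gamma$ with $\Gamma=c_0e^{i(u+l)^2/2\hbar}d_\rho$. Also, $G^{-1}$ equals $F_{t_2,-\rho'}(p+l)$ times a Gaussian and a constant matrix. Conjugation by $\Gamma$ sends $p+l$, $\eps'$ and $-\rho'$ to $s_2$, $\eps_2$ and $\rho_2$. Hence $\Gamma G^{-1}\cW=F_2\cW$. Lemma~\ref{lem:two}(i) for the pair $(Z_2,Z_1^{-1})$ now gives $K\cW\subset\cW_N+F_2\cW_N+E\cW_N$. Finally, $E\cW_M\subset\cW_N+F_1\cW_N$ by Lemma~\ref{lem:two}(ii).

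Next put $L'=Y+Y^{-1}+[X(e^lY+t_2+e^{-l}Y^{-1})]$. Lemma~\ref{lem:one}(ii) gives $L_3Ew=EL'w$ and $LGw=GL'w$ for $w\in\cW$. By the symmetry of $L_3$, for $w,w'\in\cW$,
\[
\langle Ew',L_3Kw\rangle=\langle L'w',G^{-1}w\rangle=\langle LGw',w\rangle=\langle Ew',KLw\rangle\,.
\]
Thus $\tilde L=L$ on $\cW$.

It remains to find $\chi_\pm$. For $w\in\cW$, the domain of $\tilde L$ contains
\[
\chi_+=K^{-1}F_1w=G\,E_{-\rho}(u-l)w\,,\qquad\chi_-=K^{-1}w=G\,E^{-1}w\,.
\]
In $|\im u|\leq5\hbar/4$, the only pole of $E_{-\rho}(u-l)$ is a simple one at $l+i\hbar/2$. Its residue is a nonzero multiple of $1+\rho$ on the block $\eps=-1$. The only pole of $E^{-1}$ in that strip is at $-l-i\hbar/2$, with residue a nonzero multiple of $1-\rho$ on the same block. Move the contour of the Fourier integral past these poles. Before multiplication by $G$, the two vectors then have leading terms $e^{\pm ily/\hbar-|y|/2}\eta_\pm$ as $y\to\pm\infty$, where $\rho\eta_\pm=\pm\eta_\pm$. All other contributions are $O(e^{-5|y|/4})$. For suitable $w$ we have $\eta_\pm=(\pm r,1)$ with $|r|=1$.

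Up to constant phases and errors $O(e^{-|y|})$, the function $G$ equals $e^{-i(y-l)^2/2\hbar}$ at $-\infty$. At $+\infty$ it equals $e^{i(y-l)^2/2\hbar}D_{t_2}$, with $D_{t_2}$ formed from $\eps'$. After rescaling, we obtain \eqref{eq:tails} with
\[
r_+/r_-=-e^{i\pi(\pi-2\vartheta_2)/\hbar}\,,
\]
which corresponds to $\kappa=\pi-\vartheta_2$.
\end{proof}

\subsection{Two spacelike faces}

If $t_1,t_2<2$, then $F_1$ and $F_2$ are diagonal, and $\cS_{12}$ splits over the sectors. In a given sector, define $\alpha,\beta\in(0,\pi)$ by $2\cos\alpha=\eps_1t_1$ and $2\cos\beta=\eps_2t_2$. There $L_3=\eps_1\eps_2L_{\alpha\beta}$, where
\begin{equation}
L_{\alpha\beta}=e^p+2\cos\beta\,e^u+\bigl[(1+2\cos\alpha\,e^u+e^{2u})e^{-p}\bigr]
\end{equation}
is symmetric on $\cS_{\alpha\beta}=\bigcap_N\bigl(\cW_N+f_\alpha(u)\cW_N+f_\beta(p-u)\cW_N\bigr)$. The analogue of $K$ is no longer unitary, and its poles produce the eigenvalues.

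\begin{prop}
\label{prop:ell}
Put $\theta_m=\alpha+\beta-c-m\hbar$ for $m\geq0$, and let $\theta_0,\ldots,\theta_{n-1}$ be the positive terms. Then $L_{\alpha\beta}$ is essentially self-adjoint on $\cS_{\alpha\beta}$. Its closure $\bar L$ is unitarily equivalent to the direct sum of $L_0$ and the simple eigenvalues $2\cos\theta_m$, $m<n$.
\end{prop}

\begin{proof}
\emph{Step 1: an intertwiner.} Put $G(y)=e^{-i(y-i\alpha)^2/2\hbar}f_\beta(y-i\alpha)$. Then
\begin{equation}
G(y-\tfrac{i\hbar}2)=Q_\alpha(y)\,G(y+\tfrac{i\hbar}2)\,,\qquad Q_\alpha(y)=2\cosh(y-i\alpha)+2\cos\beta\,.
\label{eq:G}
\end{equation}
The poles of $G^{-1}$ in the closed upper half-plane are simple and lie at the points $i\theta_m$ with $\theta_m\geq0$. All of them are below $\R+i\alpha$. For $w\in\cW$, define
\begin{equation}
(Kw)(u)=\frac{\varphi(u+i\alpha)}{\sqrt{2\pi\hbar}}\int_{\R+i\alpha}e^{-iyu/\hbar}\,G(y)^{-1}w(y)\,dy\,.
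\label{eq:K}
\end{equation}
Substitute $y\mapsto y+i\alpha$ and apply the inversion formula in \eqref{eq:phiprop}. This gives $K\cW=\varphi(-u-i\alpha)^{-1}f_\beta(p-u)\cW$. As in Proposition~\ref{prop:hyp}, Lemma~\ref{lem:two} shows that $K\cW$ and $\varphi(u\pm i\alpha)\cW$ lie in $\cS_{\alpha\beta}$.

For $w'\in\cW$, the proof of Lemma~\ref{lem:one}(ii) gives
\[
L_{\alpha\beta}\,\varphi(u-i\alpha)w'=\varphi(u-i\alpha)\bigl(2\cosh y+Q_{-\alpha}(y-\tfrac{i\hbar}2)e^u\bigr)w'\,.
\]
We also have
\[
\langle\varphi(u-i\alpha)w',Kw\rangle=\int_{\R+i\alpha}\overline{w'(\bar y)}\,G(y)^{-1}w(y)\,dy\,.
\]
Combine these two formulas with \eqref{eq:G}, and shift the contour in the region $\im y\geq\alpha$. The result is $\langle L_{\alpha\beta}\varphi(u-i\alpha)w',Kw\rangle=\langle\varphi(u-i\alpha)w',KL_0w\rangle$. The vectors $\varphi(u-i\alpha)w'$ are dense, so
\begin{equation}
L_{\alpha\beta}Kw=KL_0w\,.
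\end{equation}

\emph{Step 2: self-adjointness.} We show that $(L_{\alpha\beta}-z)K\cW$ is dense for every complex $z$ other than $2\cos\theta_0,\ldots,2\cos\theta_{n-1}$. Let $\xi$ be orthogonal to this space. The function
\[
\tilde\xi(y)=\int e^{-iyu/\hbar}\varphi(u+i\alpha)\overline{\xi(u)}\,du
\]
belongs to the Hardy space of $0<\im y<\alpha$, since $\varphi(u+i\alpha)e^{\delta u/\hbar}$ is bounded for $0\leq\delta\leq\alpha$. Put $\Phi=\tilde\xi/G$. Orthogonality says that
\[
\Phi(y+i\hbar)=(z-2\cosh y)\,\Phi(y)
\]
weakly on $\R+i\alpha$. By (W3), $\Phi$ extends meromorphically to the upper half-plane, with poles at most at the $i\theta_m$. The difference equation excludes these poles one after another, starting from the highest.

Write $z=2\cosh s$ with $0\leq\im s\leq\pi$. The function $\Psi_s(-y)$ solves the same equation and has no zero for $\im y<\pi+\hbar$. Hence $h(y)=\Phi(y)/\Psi_s(-y)$ is $i\hbar$-periodic, entire, and of exponential growth, so it is a Laurent polynomial in $e^{2\pi y/\hbar}$. On $\R+i\alpha$ it lies in $e^{(c-\alpha)|y|/\hbar}L^2$, by \eqref{eq:Psias}. Since $c-\alpha<2\pi$, it is constant.

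Now $\Psi_s(-y)$ has a pole at $y=s$, which is double if $s=0$. If $\im s>0$, the holomorphy of $\Phi$ forces $h=0$. If $s$ is real, we use that $\tilde\xi=G\Phi$ is square integrable on $\R$, where $G$ has at most one zero, a simple one at $0$. Again $h=0$. Thus $\xi=0$. Taking $z=\pm i$ proves essential self-adjointness.

\emph{Step 3: eigenvalues.} Let $\delta\in[0,\alpha]$ be smaller than every positive $\theta_m$, and suppose that $G^{-1}$ has no pole on $\R+i\delta$. Moving the contour in \eqref{eq:K} to this line gives
\begin{equation}
Kw=K_\delta w+\sum_{m<n}w(i\theta_m)\,b_m\,,\qquad K_\delta w=\varphi(u+i\alpha)e^{\delta u/\hbar}\,\frac{w(y+i\delta)}{G(y+i\delta)}\,.
\label{eq:res}
\end{equation}
Here $b_m\in L^2$ is a nonzero multiple of $\varphi(u+i\alpha)e^{\theta_mu/\hbar}$. Since $G(y+i\delta)^{-1}=O(e^{-(\alpha-\delta)|y|/\hbar})$, we have $\|K_\delta w\|\leq C\|w(\cdot+i\delta)\|$.

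Choose $w$ with $w(i\theta_m)=1$ and $w(i\theta_j)=0$ for the other $j<n$, and put $w_k=e^{-k\theta_m-iky}w$. Apply \eqref{eq:res} to $w_k$ and to $L_0w_k$. As $k\to+\infty$,
\[
Kw_k\to b_m\,,\qquad KL_0w_k\to2\cos\theta_m\,b_m+b_{m-1}\,,
\]
with $b_{-1}=0$. So the span $\cB$ of the $b_m$ is invariant under $\bar L$ and carries the asserted eigenvalues. Let $\Pi$ be the projection onto $\cB^\perp$.

\emph{Step 4: continuous spectrum.} By the polar decomposition, two self-adjoint operators are unitarily equivalent if they are intertwined by a bounded injective operator with dense range.

Suppose first that $\theta_n\neq0$. Then $\Pi K=\Pi K_0$ is bounded, intertwines $L_0$ with $\bar L$, and has dense range in $\cB^\perp$ by Step 2. It is injective because no nonzero combination of the exponentials $e^{\theta_mu/\hbar}$ is square integrable.

Suppose now that $\theta_n=0$, so that $G^{-1}$ has a pole at $0$. In this case $\alpha\geq c-\beta>\hbar/2$, and we use instead
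\[
Tw:=\Pi K(L_0-2)w=\Pi\,\varphi(u+i\alpha)\bigl(v_1+e^{u/2}v_2\bigr)\,,
\]
where
\[
v_1(y)=\frac{(2\cosh y-2)\,w(y)}{G(y)}\,,\qquad v_2(y)=\frac{w(y-i\hbar/2)}{G(y+i\hbar/2)}\,.
\]
The contour is $\R$ for the first term, in which the pole cancels, and $\R+i\hbar/2$ for the second. Hence $\|Tw\|^2\leq C\langle w,L_0w\rangle$. Since $\cW$ is a core for $L_0^{3/2}$, the bounded operator $TL_0^{-1/2}$ intertwines $L_0$ with $\bar L$. Its range is dense in $\cB^\perp$, by Step 2 with $z=2$.

If $Tw=0$ for some $w\in\dom L_0^{1/2}$, then $v_1+e^{u/2}v_2$ is a combination of exponentials $e^{\theta_mu/\hbar}$ with $\theta_m\geq\hbar$. As $v_1,v_2\in L^2$, this combination vanishes. The equation $v_2(y-i\hbar/2)=-v_1(y)$ says that $L_0w=2w$, and so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
By Theorem~\ref{thm:rep} and cyclic symmetry, we may take $x_\gamma=x_3=-L_3$. This operator is symmetric on $\cS$, so it suffices to prove the statement on $\cS_{12}$.

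There is an antiunitary operator that exchanges $Z_1$ with $Z_2^{-1}$. It exchanges $t_1$ and $t_2$ in $L_3$. By Lemma~\ref{lem:one}(iii), it does the same in $\cS_{12}$, up to a change of the reflections. We may therefore assume $t_1\geq t_2$.

If $t_1\geq2$, apply Propositions~\ref{prop:hyp} and~\ref{prop:model}. The change of sign from $L_3$ to $x_3$ replaces $\theta$ by $\pi-\theta$. The resulting angles are $(0,\pi)\cap\bigl(\vartheta_2+\hbar(\Z+\frac12)\bigr)=\Theta_{12}$.

If $t_1<2$, apply Proposition~\ref{prop:ell} in each sector. Two sectors give the continuous spectrum $[2,\infty)$, and two give $(-\infty,-2]$. The sector $(\eps_1,\eps_2)=(+,+)$ has no eigenvalue. The sector $(-,-)$ gives the angles $\vartheta_1+\vartheta_2+\hbar(m+\frac12)<\pi$. The two mixed sectors give the angles $\pm(\vartheta_1-\vartheta_2)-\hbar(m+\frac12)>0$. Together these form $\Theta_{12}$.
\end{proof}

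\section{Semiclassical Tetrahedra}
\label{sec:semi}

Fix $\mathbf t$ and let $\hbar\to0$. A family of unit vectors $\psi_\hbar\in\cS$ is \emph{localized} at $\mathbf x\in\R^3$ if
\[
\bigl\|\bigl(f(x_1,x_2,x_3)-f(\mathbf x)\bigr)\psi_\hbar\bigr\|\to0
\]
for every noncommutative polynomial $f$.

We recall the classical criterion of \cite{LP}. A closing quadruple with noncentral entries comes from a finite strictly convex tetrahedron exactly when its Gram matrix and the four principal $3\times3$ submatrices are nonsingular, and the signed inverse Gram form on the outward branch is strictly copositive. The sign of the Gram determinant selects $\dS^3$ or $\AdS^3$. These conditions amount to finitely many strict polynomial inequalities $f(x_1,x_2,x_3)>0$, combined by conjunction and disjunction. We call them the \emph{reconstruction inequalities}. They imply that the quadruple is irreducible over $\CC$.

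\begin{theorem}[Classical limit]
\label{thm:semi}
Assume \eqref{eq:standing}.
\begin{enumerate}
\item[(i)] Every point in the closure of the smooth locus of $\mathfrak F_{\mathbf t}$ carries a localized family. No point outside $\mathfrak F_{\mathbf t}$ does.
\item[(ii)] The trace coordinates of every finite tetrahedron with noncentral face holonomies of traces $\mathbf t$ carry a localized family. Let $f>0$ be a reconstruction inequality satisfied by this tetrahedron. For every Hermitian ordering of $f$ and every self-adjoint extension of it, possibly to a larger Hilbert space, the spectral measure of $(0,\infty)$ in these states tends to one.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The second assertion follows from \eqref{eq:cubic}. For the first, consider the classical map $(X,Y)\mapsto-(L_1,L_2,L_3)$ from $(\R^\times)^2$ to $\mathfrak F_{\mathbf t}$. Direct substitution gives
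\[
(L_2+\lambda t_2)X+(\lambda-\lambda^{-1})Y=\lambda L_3+t_3\,,\qquad(\lambda L_1+t_1)X-(L_3+\lambda t_3)Y=\lambda^2-1\,.
\]
The determinant of this linear system is a nonzero Laurent polynomial, as its coefficient of $Y^{-2}$ shows. Since the Fricke cubic is irreducible, the map is birational over $\R$. Its image is therefore dense in the smooth real locus.

Given $(X,Y)=(\eps e^{u_0},\eps'e^{p_0})$, take
\[
\psi_\hbar(u)=(\pi\hbar)^{-1/4}e^{-(u-u_0)^2/2\hbar+ip_0u/\hbar}
\]
in the sector $(\eps,\eps')$. Then $\langle\psi_\hbar,e^{mu+np}\psi_\hbar\rangle=e^{mu_0+np_0+\hbar(m^2+n^2)/4}$. So this family is localized at the image point, with error $O(\hbar^{1/2})$. A diagonal argument handles limits of such points.

(ii) Near an irreducible quadruple with noncentral entries, the relative character variety is a real surface on which the trace map is locally injective. Its image $\mathbf x$ therefore lies in the closure of the smooth locus, and (i) applies. If $\hat f$ is the chosen ordering, Chebyshev's inequality bounds the spectral measure of $(-\infty,0]$ by $f(\mathbf x)^{-2}\|(\hat f-f(\mathbf x))\psi_\hbar\|^2$, which tends to zero.
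\end{proof}

\section{Discussion and Outlook}
\label{sec:disc}

Theorems~\ref{thm:rep}, \ref{thm:spec} and~\ref{thm:semi} give a quantum state space for Lorentzian curved tetrahedra with at least one timelike or null face. It carries self-adjoint dihedral observables with known spectra, and changes of marking act on it unitarily. It quantizes the whole real Fricke surface. The reconstruction inequalities select the geometric states within it in the classical limit; they are not imposed as exact constraints.

Two questions about the construction remain open. The first is the case of four spacelike faces, where $\lambda$ is not real and a different inner product is needed. The second is uniqueness. In \eqref{eq:Ft} we fixed the relative phase of the two reflections. We expect other values of this phase to correspond to other central characters of the principal series, but we have not classified the possibilities.

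Diagonalizing $x_1$ and $x_3$ gives a unitary crossing transformation between two spaces of the form in Theorem~\ref{thm:spec}. It is the analogue, for all real components, of the Racah--Wigner transform of Ponsot and Teschner \cite{PT}, and both of its channels include discrete spectrum. An explicit kernel for this transformation would be a natural next step toward spinfoam amplitudes with timelike and null faces.

\end{document}
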